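\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ind}{\mathbf 1}

\title[Paths in uniform recursive DAGs with freezing]{Longest and shortest paths in uniform recursive directed acyclic graphs with freezing}
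\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the longest and the shortest directed path from a typical active vertex to the root in a uniform recursive directed acyclic graph with freezing, where every new vertex connects to $m\geq2$ active vertices. The number of active vertices may vary arbitrarily, subject only to a quasi-polylogarithmic lower bound. We show that one formula gives both path lengths, to second order or better. Besides the natural clock of the graph, it involves a single quantity: the probability that a Brownian excursion stays below the logarithm of the number of active vertices. The formula reveals a phase transition. Under light freezing the correction to the linear term is Bramson's logarithm, and we give a necessary and sufficient condition for this to hold with a tight error. When about $i/\log i$ vertices are active at step $i$, the coefficient of the logarithm varies continuously. Under heavier freezing the correction is that of Brunet and Derrida.
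\end{abstract}
\maketitle

\section{Introduction}

The uniform recursive directed acyclic graph (URD) of Devroye and Lu~\cite{DL} is grown one vertex at a time, each newcomer sending edges to $m$ uniformly chosen earlier vertices. It is a basic model for growing networks and for random circuits. Its global geometry is described by the directed paths from a vertex to the root, of which there are many when $m\geq2$. Devroye and Janson~\cite{DJ} proved a law of large numbers for the shortest of these paths, and Broutin and Fawzi~\cite{BF} proved one for the longest. Tsukiji and Xhafa~\cite{TX} showed that the longest path in the whole graph has length $(m\e+o(1))\log n$.

Bellin, Blanc-Renaudie, Kammerer and Kortchemski~\cite{BBKK1} introduced \emph{freezing} for trees, that is, for $m=1$. At prescribed steps a uniform vertex is frozen, and it receives no edges afterwards. The central question about this model is how freezing changes distances; see also~\cite{BBKK2,BBCKK}. In a tree, the depth of a typical active vertex is a sum of independent Bernoulli variables, and to first order it equals a clock $h_n^+$ determined by the freezing schedule. Engel and Lodewijks~\cite{EL} extended the model to $m\geq2$. They showed that degrees barely feel the freezing, and they proved a central limit theorem for a greedily chosen path. They left open the longest and the shortest path, for which their coalescent construction does not appear tractable.

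In this article we determine the lengths of both paths. If $X$ is either length and $h=h_n^+$, then for explicit constants $\lambda$ and $\theta$,
\[
\theta(X-\lambda h)\approx-\tfrac32\log h+\log\P\big(\text{a Brownian excursion of length $h$ stays below }\log A\big),
\]
where $A$ is the number of active vertices as a function of the clock. The error is bounded or of smaller order than the last term. No monotonicity or regularity of $A$ is needed. Thus, unlike in a tree, typical distances depend on the freezing schedule through much more than the clock.

The proof views the distances of the active vertices as a noisy Fisher--KPP front in a population of varying size. Two corrections to the position of such fronts are classical. Without noise there is Bramson's logarithmic delay~\cite{Bra}. In a population of constant size $N$, Brunet and Derrida~\cite{BD} predicted a loss of speed of order $(\log N)^{-2}$, which was proved for particle systems by B\'erard and Gou\'er\'e~\cite{BG} and for the stochastic equation by Mueller, Mytnik and Quastel~\cite{MMQ}. Selection with a time-dependent population size was studied by Mallein~\cite{Mal} and by Legrand and Maillard~\cite{LM}, where the critical scale for the extremal particle is $\log N\asymp t^{1/3}$. Our formula concerns the bulk of the population. It contains the two classical corrections as extreme cases, with a transition at $\log A\asymp t^{1/2}$.

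We borrow two ideas from this literature. Comparing a front with the linear equation killed at moving boundaries goes back to~\cite{Bra,BD}, and our use of sub- and supersolutions is in the spirit of~\cite{HNRR}. Shifting a barrier when a particle gets too far ahead is used by Maillard~\cite{Mai}. The difficulty here is that the boundary $\log A$ is arbitrary, so the killed heat equation has neither explicit nor smooth solutions. We deal with this by working with a three-dimensional Brownian motion, for which the constraint is convex and symmetric, and by applying the killing with a delay, which restores smoothness.

\section{Model definition and results}

Fix $m\geq2$. Let $\mathbf x=(x_i)_{i\geq1}\in\{-1,1\}^{\mathbb N}$ be a \emph{choice sequence}, and set
\[
A_i:=\sum_{l=1}^ix_l,\qquad h_i^+:=\sum_{l=1}^i\frac{\ind_{\{x_l=1\}}}{A_l}.
\]

\begin{definition}[URD with freezing, \cite{EL}]
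Suppose that $A_i\geq1$ for all $i\leq n$. The graph $G^{(1)}$ consists of one active vertex, the root. If $i\geq2$ and $x_i=1$ (an \emph{attachment step}), we obtain $G^{(i)}$ from $G^{(i-1)}$ by adding an active vertex with directed edges to $m\wedge A_{i-1}$ distinct, uniformly chosen active vertices, its \emph{parents}. If $x_i=-1$ (a \emph{freezing step}), a uniformly chosen active vertex becomes frozen.
\end{definition}

So $G^{(i)}$ has $A_i$ active vertices, and we count step $1$ as an attachment step. Let $L(v)$ and $S(v)$ be the number of edges on the longest and the shortest directed path from $v$ to the root. Let $V_n$ be a uniform active vertex of $G^{(n)}$. We make the following assumption throughout.

\medskip
\noindent\textbf{Assumption A.} We have $A_i\geq1$ for $i\leq n$, and $A_i\geq c_0\exp((\log\log i)^2)$ for $3\leq i\leq n$, where $c_0>0$ is a constant.

\begin{remark}
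For a fixed sequence this is much weaker than the bound $A_i\geq i^{1/2+\delta}$ assumed in~\cite{EL}. In Theorems~\ref{thm:main} and~\ref{thm:height} the constants depend on $\mathbf x$ only through $c_0$, so $\mathbf x$ may depend on $n$.
\end{remark}

The equation $\lambda\log(m\e/\lambda)=1$ has two solutions, $\lambda_-<1$ and $\lambda_+>m$. We treat both paths at once: $(X,\lambda)$ stands for either $(L,\lambda_+)$ or $(S,\lambda_-)$. We set
\begin{equation}\label{eq:const}
\theta:=\log(\lambda/m)=1-1/\lambda,\qquad \sigma^2:=\theta^2\lambda .
\end{equation}
Then $\theta>0$ for the longest path and $\theta<0$ for the shortest. For $m=2$ we have $\lambda_+=4.311\ldots$ and $\lambda_-=0.373\ldots$.

Write $h:=h_n^+$. For $t\in(0,h]$ let $i(t)$ be the attachment step with $t\in(h_{i(t)-1}^+,h_{i(t)}^+]$, and let $i(0):=1$. The \emph{profile} of $\mathbf x$ is
\[
a(t):=1+\log A_{i(t)},\qquad t\in[0,h].
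\]
Let $W$ be a Brownian motion in $\R^3$ started at $0$, with variance $\sigma^2$ per unit time in each coordinate. Let $B$ be the corresponding bridge from $0$ to $0$ of duration $h$, so that $|B|$ is a Brownian excursion. Define
\[
p_n:=\P\big(|B_t|\leq a(t)\text{ for all }t\in[0,h]\big).
\]
Finally, the error is measured by the parabolic distance to the profile:
\[
\rho(t):=\inf_{s\in[0,h]}\big(a(s)^2+|t-s|\big)^{1/2},\qquad \cE_n:=\int_0^h\rho(t)^{-2.02}\dd t .
\]

\subsection{Statement of the main results}
We write $Y_n=O_\P(r_n)$ if for every $\eps>0$ there is $C=C(\eps,m,c_0)$ with $\P(|Y_n|>Cr_n)\leq\eps$ for all $n$.

\begin{theorem}\label{thm:main}
Under Assumption A,
\begin{equation}\label{eq:main}
\theta\big(X(V_n)-\lambda h\big)=-\tfrac32\log h+\log p_n+O_\P(\cE_n).
\end{equation}
Moreover, for every $\eps>0$ there is $C_\eps=C(\eps,m,c_0)$ such that
\begin{equation}\label{eq:err}
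\cE_n\leq\eps|\log p_n|+C_\eps .
\end{equation}
\end{theorem}

\begin{remark}
$(i)$ If $a(t)\geq c\sqrt t$, then $\rho(t)\geq c'\sqrt t$, so $\cE_n$ is bounded and~\eqref{eq:main} is exact up to a tight error.

$(ii)$ The same expansion holds for a vertex added at step $n+1$, since each of its parents is distributed as $V_n$.

$(iii)$ The heuristic is as follows. Measure distances in units of $1/\theta$. The fraction of active vertices at distance $z$ ahead of the bulk is about $\e^{-z}$, so there are none beyond $z=\log A$. An optimal path runs ahead of the bulk, but it cannot pass this tip. It is therefore an excursion confined below the profile.
\end{remark}

\begin{corollary}\label{cor:lln}
As $n\to\infty$, we have $L(V_n)/h_n^+\to\lambda_+$ and $S(V_n)/h_n^+\to\lambda_-$ in probability.
\end{corollary}

Let $H_n$ be the maximum of $L(v)$ over all vertices of $G^{(n)}$, active or frozen. This is the depth of $G^{(n)}$ as a circuit.

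\begin{theorem}\label{thm:height}
Under Assumption A, $H_n-L(V_n)=O_\P(\cE_n+\log n)$. In particular, $H_n/h_n^+\to\lambda_+$ in probability when $h_n^+/\log n\to\infty$.
\end{theorem}

In the next two results $\mathbf x$ is a fixed sequence that satisfies Assumption A for all $n$, so that $a$ is defined on $[0,\infty)$. The first one identifies exactly when freezing acts through the clock alone.

\begin{theorem}\label{thm:crit}
The sequence $X(V_n)-\lambda h_n^++\frac3{2\theta}\log h_n^+$ is tight if and only if, almost surely, $|W_t|\leq a(t)$ for all large $t$.
\end{theorem}

For $r>0$ let $\mu(r)$ be the number for which $\Delta\psi+y\cdot\nabla\psi+2\mu\psi=0$ has a positive solution $\psi_r$ on the ball of radius $r$ in $\R^3$ that vanishes on the boundary. Substituting $\psi=\e^{-|y|^2/2}\phi$ shows that $2\mu(r)-3$ is the principal Dirichlet eigenvalue of $-\Delta+y\cdot\nabla$ on this ball. Hence $\mu$ is continuous and decreases from $\infty$ to $3/2$.

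\begin{theorem}\label{thm:regimes}
$(i)$ If $a(t)\sim r\sqrt t$ for some $r\in(0,\infty)$, then
\[
X(V_n)=\lambda h-\frac{\mu(r/\sigma)+o_\P(1)}{\theta}\log h .
\]
$(ii)$ If $a$ is regularly varying with index in $[0,1/2)$, then
\[
X(V_n)=\lambda h-(1+o_\P(1))\frac{\pi^2(\lambda-1)}2\int_0^h\frac{\dd t}{a(t)^2}.
\]
\end{theorem}

We do not obtain limit laws, and we do not expect the exponent $2.02$ to be optimal.

\begin{problem}
Determine the true order of the error in~\eqref{eq:main}, and the fluctuations of $X(V_n)$ in the setting of Theorem~\ref{thm:regimes}.
\end{problem}

\subsection{Examples}
When $\sum_iA_i^{-2}<\infty$ we have $\sum_{i\leq n}x_i/A_i=\log A_n+O(1)$, so that $h_n^+=\frac12\sum_{i\leq n}A_i^{-1}+\frac12\log A_n+O(1)$. This gives the clock in the first three examples.

\begin{example}[Light freezing]
Suppose that $A_i\geq ci/(\log i)^\beta$ for large $i$, with $0\leq\beta<1$. This covers the bounded, sparse and linear freezing of~\cite{EL}. Then $a(t)\geq c't^{1/(1+\beta)}$, and by the law of the iterated logarithm
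\[
X(V_n)=\lambda h_n^+-\frac3{2\theta}\log h_n^++O_\P(1).
\]
The threshold for this expansion lies at $A_i\sim ci(\log\log\log i)/\log i$. There $a(t)^2\sim4ct\log\log t$, so the expansion holds if $c>\sigma^2/2$ and fails if $c<\sigma^2/2$.
\end{example}

\begin{example}[Critical freezing]
If $A_i\sim ci/\log i$, then $h_n^+\sim(\log n)^2/(4c)$ and $a(t)\sim2\sqrt{ct}$. Hence
\[
X(V_n)=\lambda h_n^+-\frac{2\mu(2\sqrt c/\sigma)+o_\P(1)}\theta\log\log n .
\]
\end{example}

\begin{example}[Heavy freezing]
If $A_i\sim ci/(\log i)^\beta$ with $\beta>1$, then $a(t)$ is asymptotic to a multiple of $t^{1/(1+\beta)}$; put $\kappa=(\beta+1)/(\beta-1)$. If $A_i=i^{\alpha+o(1)}$ with $0<\alpha<1$, then $h_n^+=n^{1-\alpha+o(1)}$ and $a(t)\sim\frac\alpha{1-\alpha}\log t$; put $\kappa=\alpha^{-2}$. In both cases
\[
X(V_n)=h_n^+\Big(\lambda-(1+o_\P(1))\frac{\pi^2(\lambda-1)\kappa}{2(\log n)^2}\Big).
\]
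By Theorem~\ref{thm:height}, $H_n$ has the same expansion as $L(V_n)$ when $\beta>2$ and in the polynomial case.
\end{example}

\begin{example}[One bottleneck]
Fix $\beta\in(0,1/2)$. Add $N$ vertices, then freeze until $\lceil\e^R\rceil$ are active, where $R=(\log N)^\beta$, and then add vertices until the clock has doubled. Here $\cE_n$ is bounded. Also $p_n\asymp R^3h^{-3/2}$: the upper bound comes from the constraint at the bottleneck, and the lower bound follows from (G1) and (G3) below. So $\theta(X(V_n)-\lambda h)=-3(1-\beta)\log h+O_\P(1)$. A single episode of freezing thus changes the coefficient of the logarithm.
\end{example}

\noindent\textbf{Structure of the paper.} Section~\ref{sec:brown} shows that $p_n$ is stable under perturbations of the profile. Section~\ref{sec:front} relates path lengths to a Fisher--KPP equation. Section~\ref{sec:heat} constructs smooth approximate solutions of its linearisation. Section~\ref{sec:proof} proves~\eqref{eq:main} and the bound in Theorem~\ref{thm:height}, and Section~\ref{sec:cons} proves the remaining statements.

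\section{Brownian excursions below the profile}\label{sec:brown}

Constants $c,C>0$ depend only on $m$ and $c_0$, unless stated otherwise. We use the functions
\[
D:=\rho^{0.95},\qquad \ell:=\rho^{0.98},\qquad \delta:=\rho^{-2.02},
\]
and often omit their argument $t$. We also use three classical facts.
\begin{itemize}
\item[(G1)] (Anderson~\cite{And}) If $Y$ is a centred Gaussian vector and $K$ is convex and symmetric, then $\P(Y+y\in K)\leq\P(Y\in K)$ for every $y$.
\item[(G2)] (Pr\'ekopa~\cite{Pre}) Marginals of log-concave functions are log-concave.
\item[(G3)] (Royen~\cite{Roy}) If $Y$ is a centred Gaussian vector and $K,K'$ are convex and symmetric, then $\P(Y\in K\cap K')\geq\P(Y\in K)\P(Y\in K')$.
\end{itemize}
They extend to closed convex sets of paths by finite-dimensional approximation. Since $W$ is the sum of $B$ and an independent linear function, (G1) shows that a closed convex symmetric set is at least as likely for $B$ as for $W$.

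\subsection{The profile}

\begin{lemma}\label{lem:profile}
$(i)$ The function $\rho^2$ is $1$-Lipschitz, $1\leq\rho\leq a$, and $\rho(t)^2\leq1+t$.

$(ii)$ For $s\leq t$ we have $a(t)\leq a(s)+2(t-s)+1$.

$(iii)$ Both $\log i(t)$ and $a(t)$ are at most $\exp(C\sqrt{\rho(t)})$. In particular, $\rho(t)\to\infty$ as $t\to\infty$, uniformly in $\mathbf x$ and $n$.
\end{lemma}

\begin{proof}
Part $(i)$ is immediate, as $a(0)=1$. An attachment step $i\geq2$ increases $\log A$ by at most $2/A_i$ and the clock by $1/A_i\leq1/2$, which gives $(ii)$.

The number of attachment steps up to step $i$ lies in $[i/2,i]$, and at most $r$ vertices are active after the $r$-th of them. Hence
\begin{equation}\label{eq:clock}
h_i^+-h_l^+\geq\log(i/4l)\qquad\text{for }1\leq l\leq i,
\end{equation}
and so $\log i(t)\leq\log i(s)+|t-s|+3$ for all $s,t$. By Assumption A, $\log i(s)\leq\exp(C\sqrt{a(s)})$. Now choose $s$ with $a(s)^2+|t-s|\leq2\rho(t)^2$. Finally, $a(t)\leq1+\log i(t)$ and $t\leq i(t)$.
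\end{proof}

By $(i)$ and since $h\geq1$, we have $\cE_n\geq c$ and $\sum_{j=0}^{\lfloor h\rfloor}\delta(j)\leq C\cE_n$.

\subsection{Moving the wall}
For a function $r$ on $[0,h]$, let $\mathcal K[r]:=\{|B_t|\leq r(t)\text{ for all }t\}$ and $p[r]:=\P(\mathcal K[r])$.

\begin{lemma}\label{lem:stab}
Fix $K\geq1$, and let $r_-:=\max(a-K\ell,a/2)$ and $r_+:=a+K\ell$. Then $p[r_+]\leq\e^{C\cE_n}p[r_-]$, where $C$ depends also on $K$.
\end{lemma}

\begin{proof}
Partition $[0,h]$ into consecutive intervals $I$, where $I$ starts at $t_I$ and has length $\rho_I^2/2$ with $\rho_I:=\rho(t_I)$; the last one may be shorter. On $I$ we have $\rho_I^2/2\leq\rho^2\leq3\rho_I^2/2$. We lower $r_+$ to $r_-$ on one interval at a time. Let $r$ and $r'$ be the walls before and after we treat $I$. Since $\sum_I\rho_I^{-0.02}\leq C\cE_n$, it suffices to show that
\begin{equation}\label{eq:oneblock}
p[r']\geq\exp(-C\rho_I^{-0.02})\,p[r].
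\end{equation}

Choose $s$ with $a(s)^2+|s-t_I|\leq2\rho_I^2$, so that $r(s)\leq(1+K)a(s)\leq2(1+K)\rho_I$. Given $\mathcal K[r]$, the vector $B_s$ is either zero or, by (G2), has a rotation-invariant log-concave density supported in the ball of radius $r(s)$. Such a density is radially non-increasing. Hence $\P(|B_s|\leq\rho_I/8\mid\mathcal K[r])\geq c$. The event $\{|B_t-B_s|\leq\rho_I/8\text{ for all }t\in I\}$ is convex and symmetric, and it has probability at least $c$ by Brownian scaling. By (G3),
\begin{equation}\label{eq:low}
\P\big(\mathcal K[r]\cap\{|B_t|\leq\rho_I/4\text{ for all }t\in I\}\big)\geq c\,p[r].
\end{equation}

On $I$ we have $r\geq r'\geq\rho/2\geq0.35\rho_I$ and $r-r'\leq3K\rho_I^{0.98}$. If $3K\rho_I^{0.98}>\rho_I/10$, then $\rho_I$ is bounded and~\eqref{eq:oneblock} follows from~\eqref{eq:low}. Otherwise, consider $\Psi(\xi):=\log p[r-\xi\ind_I]$. The constraint is jointly convex in $\xi$ and the path, so $\Psi$ is concave by (G2). By~\eqref{eq:low}, $\Psi(\rho_I/10)\geq\Psi(0)-C$. Concavity gives $\Psi(3K\rho_I^{0.98})\geq\Psi(0)-C\rho_I^{-0.02}$, which implies~\eqref{eq:oneblock}.
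\end{proof}

\subsection{Delayed walls}
Fix a large integer $j_0$. We write $C_0$ for constants that may also depend on $j_0$. We write $o(1)$ for quantities that are arbitrarily small, uniformly in $t\geq j_0$, once $j_0$ is large. By Lemma~\ref{lem:profile}$(iii)$ this applies to all negative powers of $\rho$. If $h$ is bounded, then so is $n$ by~\eqref{eq:clock}, and~\eqref{eq:main} and Theorem~\ref{thm:height} are trivial. So we assume that $h$ is large compared with $j_0$.

For integers $j_0\leq j\leq h$, let the \emph{grid time} $T_j$ be the smallest value $h_i^+$ that is at least $j$. Then $T_j\in[j,j+0.1]$. Put
\[
D_j:=D(T_j),\qquad s_j:=T_j-D_j^2/\sigma^2 .
\]
The $s_j$ are positive and increasing, because $D(t)^2\leq(1+t)^{0.95}$ and $(D^2)'=o(1)$. We also need a regularised profile,
\[
b(t):=\inf_{s\in[0,h]}\big\{a(s)+|t-s|/D(t)\big\}-\ell(t).
\]
The infimum is at most $\rho+\rho^2/D\leq2\rho^{1.05}$, so only those $s$ with $|t-s|\leq3\rho^2$ matter. It is at least $\rho/\sqrt2$, since every $s$ satisfies $a(s)\geq\rho/\sqrt2$ or $|t-s|\geq\rho^2/2$. Using $|D'|\leq D/(2\rho^2)$ and $|\ell'|\leq\ell/\rho^2$, we find that for $t\geq j_0$,
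\begin{equation}\label{eq:b}
\rho/2\leq b\leq\min(a-\ell,\,2\rho^{1.05}),\qquad |b'|\leq4/D\quad\text{a.e.}
\end{equation}
Define the radii $R_j^+:=a(T_j)+\ell(T_j)$ and $R_j^-:=b(T_j)-\ell(T_j)$, and the events
\[
\mathcal K^\pm:=\{|B_{s_j}|\leq R_j^\pm\text{ for all }j_0\leq j\leq h\}.
\]

\begin{lemma}\label{lem:walls}
We have $\P(\mathcal K^+)\leq\e^{C_0\cE_n}p_n$ and $\P(\mathcal K^-)\geq\e^{-C\cE_n}p_n$.
\end{lemma}

\begin{proof}
For integers $0\leq j\leq h$, let $\cM_j$ be the event that $|B_s-B_j|\leq\rho(j)^{0.01}(1+|s-j|)^{1/2}$ whenever $|s-j|\leq7\rho(j)^2$. Comparing with $W$ and taking a union bound over unit intervals gives $\P(\cM_j^c)\leq C\rho(j)^2\exp(-c\rho(j)^{0.02})$. Also $\P(\cM_j)$ is bounded below when $\rho(j)$ is bounded. So $\P(\cM_j)\geq\e^{-C\delta(j)}$. Let $\cM:=\bigcap_j\cM_j$. By (G3), for every closed convex symmetric event $\mathcal K$,
\begin{equation}\label{eq:M}
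\P(\mathcal K\cap\cM)\geq\e^{-C\cE_n}\P(\mathcal K).
\end{equation}
On $\cM$, whenever $|t-s|\leq3\rho(t)^2$, we have
\begin{equation}\label{eq:mod}
|B_t-B_s|\leq C\rho(t)^{0.01}(1+|t-s|)^{1/2}\leq\frac{|t-s|}{2D(t)}+C\rho(t)^{0.97}.
\end{equation}
In particular, $|B_{T_j}-B_{s_j}|\leq C\rho(T_j)^{0.97}$.

Suppose that $\mathcal K^+\cap\cM$ holds. If $t$ lies between the first and the last grid time, we compare $B_t$ with $B$ at the next grid time. Lemma~\ref{lem:profile}$(ii)$ and~\eqref{eq:mod} give $|B_t|\leq a(t)+C\ell(t)$. For all other $t$ we use $B_0=B_h=0$ and~\eqref{eq:mod} to get $|B_t|\leq C_0\ell(t)$. Hence $\mathcal K^+\cap\cM\subseteq\mathcal K[a+C_0\ell]$, and the first claim follows from~\eqref{eq:M} and Lemma~\ref{lem:stab}.

Next, let $r_-:=\max(a-3\ell,a/2)$. Since $\ell\leq a^{0.98}$, we have $r_-\leq a-3\ell+C$. Suppose that $\mathcal K[r_-]\cap\cM$ holds, and let $t=T_j$ and $|t-s|\leq3\rho(t)^2$. From $\rho(s)^2\geq\rho(t)^2-|t-s|$ we get $\ell(s)\geq\ell(t)-|t-s|\rho(t)^{-1.02}$. So~\eqref{eq:mod} gives
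\[
|B_{s_j}|\leq a(s)+|t-s|/D(t)-3\ell(t)+C\rho(t)^{0.97}.
\]
Taking the infimum over $s$ yields $|B_{s_j}|\leq R_j^-$. Thus $\mathcal K[r_-]\cap\cM\subseteq\mathcal K^-$, and the second claim follows in the same way.
\end{proof}

\section{Path lengths as a Fisher--KPP front}\label{sec:front}

For $k\in\mathbb Z$, let $u_k(i)$ be the fraction of active vertices $v$ of $G^{(i)}$ with $\theta X(v)\geq\theta k$. So $u_k$ counts the vertices with $L\geq k$, or those with $S\leq k$. In both cases it is non-increasing in $\theta k$.

For an attachment step $i$, let $\pi_k(i)$ be the conditional probability, given $G^{(i-1)}$, that the new vertex satisfies $\theta X\geq\theta k$. For $i\geq2$ this happens exactly when one of its parents is counted by $u_{k-1}(i-1)$. With $f(u):=1-(1-u)^m$, we therefore have
\begin{equation}\label{eq:pi}
f(u_{k-1}(i-1))\leq\pi_k(i)\leq m\,u_{k-1}(i-1).
\end{equation}
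Freezing does not change $u_k$ on average, so
\begin{equation}\label{eq:drift}
\E\big[u_k(i)\mid G^{(i-1)}\big]=u_k(i-1)+\frac{\ind_{\{x_i=1\}}}{A_i}\big(\pi_k(i)-u_k(i-1)\big).
\end{equation}

For the lower bound we use a smoothed version of $u$. Define $U_k$ on $[0,h]$ by $U_k(0):=0$, by
\[
U_k(h_i^+):=U_k(h_{i-1}^+)+\big(\pi_k(i)-U_k(h_{i-1}^+)\big)/A_i
\]
for attachment steps $i$, and by linear interpolation. Then $U_k$ takes values in $[0,1]$ and is non-increasing in $\theta k$. By~\eqref{eq:drift},
\begin{equation}\label{eq:mean}
\E[U_k(h)]=\E[u_k(n)]=\P(\theta X(V_n)\geq\theta k).
\end{equation}

\begin{lemma}\label{lem:cutoff}
With probability at least $1-C/j_0$, for all $k$ and almost all $t\in[j_0,h]$,
\begin{equation}\label{eq:cutoff}
U_k'\geq(1-C\rho^{-3})f(U_{k-1})-U_k-\exp(C\sqrt\rho-a).
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$, $k$ and $\beta\in(0,1)$. For $l\leq i$ put $N_l:=A_lu_k(l)$, with $N_0:=0$, and
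\[
\beta_l:=\beta\prod_{l<r\leq i,\ x_r=-1}\frac{A_r}{A_{r-1}},\qquad
Z_l:=(1-\beta_l)^{N_l}\exp\Big(\sum_{r\leq l,\ x_r=1}\beta_r\pi_k(r)\Big).
\]
We claim that $Z$ is a supermartingale. At an attachment step, $\beta_l=\beta_{l-1}$, and the first factor is multiplied on average by $1-\beta_l\pi_k(l)\leq\e^{-\beta_l\pi_k(l)}$. At a freezing step, with $N=N_{l-1}$ and $A=A_{l-1}$, the conditional mean of the first factor is
\[
(1-\beta_l)^N\Big(1+\frac NA\,\frac{\beta_l}{1-\beta_l}\Big)\leq\Big(1-\beta_l+\frac{\beta_l}A\Big)^N=(1-\beta_{l-1})^N,
\]
by Bernoulli's inequality. This proves the claim.

The quantity $A_lU_k(h_l^+)$ increases by $\pi_k(l)$ at attachment steps and is multiplied by $A_l/A_{l-1}$ at freezing steps. So the sum in $Z_i$ equals $\beta A_iU_k(h_i^+)$. By Markov's inequality and $-\log(1-\beta)\leq\beta/(1-\beta)$, with probability at least $1-i^{-3}$,
\begin{equation}\label{eq:conc}
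u_k(i)\geq(1-\beta)U_k(h_i^+)-\frac{3\log i}{\beta A_i}.
\end{equation}
If $k\notin[0,i]$, then $u_k(i)=U_k(h_i^+)\in\{0,1\}$. Take $\beta=(1+\log A_i)^{-3}$. By a union bound, with probability at least $1-C/j_0$, the bound~\eqref{eq:conc} holds for all $k$ and all $i\geq j_0-1$.

Let $t\geq j_0$ and $i=i(t)$. Then $U_k'(t)=\pi_k(i)-U_k(h_{i-1}^+)$, and $|U_l(t)-U_l(h_{i-1}^+)|\leq1/A_i$ for every $l$. Apply~\eqref{eq:pi} and then~\eqref{eq:conc} at step $i-1$. The function $f$ is increasing, concave and $m$-Lipschitz, with $f(0)=0$. So we obtain~\eqref{eq:cutoff} with $a^{-3}$ in place of $\rho^{-3}$ and with additive error $Ca^3\e^{-a}\log i$. Lemma~\ref{lem:profile} completes the proof.
\end{proof}

\section{Approximate solutions of the linearised equation}\label{sec:heat}

\subsection{A heat flow with delayed killing}
We carry out one construction in two cases. In \emph{case} $-$ we put $R_j:=R_j^-$ and $\nu_j:=0$. In \emph{case} $+$ we put $R_j:=R_j^+$ and $\nu_j:=\delta(T_j)$.

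Let $\varphi_\tau$ be the centred Gaussian density on $\R^3$ with covariance $\tau\,\mathrm{Id}$, and let $J_j$ denote convolution with $\varphi_{D_j^2}$. Starting from $\tilde q_{j_0}:=\varphi_{\sigma^2s_{j_0}}$, define
\[
q_j:=\ind_{\{|y|\leq R_j\}}\tilde q_j,\qquad q_{j,t}:=\e^{(t-T_j)\nu_jJ_j}q_j,\qquad \tilde q_{j+1}:=\varphi_{\sigma^2(s_{j+1}-s_j)}*q_{j,T_{j+1}}.
\]
For $t\in[T_j,T_{j+1})$, or $t\in[T_j,h]$ when $j$ is the last index, let
\[
P(t,\cdot):=\varphi_\tau*q_{j,t},\qquad\text{where }\tau=\tau(t):=\sigma^2(t-s_j)=(1+o(1))D(t)^2 .
\]
For $j>j_0$ we then have $P(T_j-,\cdot)=J_j\tilde q_j$ and $P(T_j,\cdot)=J_jq_j$.

Thus $P$ is a killed heat flow in which the killing always lies a time of order $D^2$ in the past. In case $+$ we also add rare Gaussian jumps. They will absorb the lattice errors far from the origin, where the Gaussian approximation fails.

All these functions are radial and radially non-increasing, since this class is closed under convolution. For $z\in\R$ we write $P(t,z)$ for the value at $(z,0,0)$, and primes denote derivatives in $z$ of functions of $(t,z)$. Set
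\[
Q(t,z):=\frac{P(t,z)}{P(t,0)},\qquad \omega(t):=\frac{\partial_tP(t,0)}{P(t,0)},\qquad \cD F:=\partial_tF+\omega F-\frac{\sigma^2}2\Big(F''+\frac2zF'\Big).
\]

\begin{lemma}\label{lem:Q}
$(i)$ Between grid times, $\cD Q=\nu_jJ_jQ$ and $|\omega|\leq CD^{-2}$.

$(ii)$ We have $\e^{-z^2/(2\tau)}\leq Q\leq1$.

$(iii)$ For $j>j_0$ we have $Q(T_j,z)\leq Q(T_j-,z)$. In case $+$, also $Q(T_j,z)\geq(1-o(\delta))Q(T_j-,z)$ for $0\leq z\leq a(T_j)+\ell(T_j)/2$.

$(iv)$ The integral $\int_{T_{j_0}}^h\omega$ is at least $\log(h^{-3/2}p_n)-C\cE_n$ in case $-$, and at most $\log(h^{-3/2}p_n)+C_0\cE_n$ in case $+$.
\end{lemma}

\begin{proof}
$(i)$ We have $\partial_tP=\frac{\sigma^2}2\Delta P+\nu_jJ_jP$. As $P$ is maximal at the origin, $\Delta P\leq0$ and $J_jP\leq P$ there. Also $\Delta\varphi_\tau\geq-3\varphi_\tau/\tau$.

$(ii)$ Let $Y$ have density proportional to $\varphi_\tau q_{j,t}$. Averaging over spheres gives
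\[
Q(t,z)=\e^{-z^2/(2\tau)}\,\E\Big[\frac{\sinh(z|Y|/\tau)}{z|Y|/\tau}\Big].
\]
The expectation is at least $1$.

$(iii)$ At time $T_j$ the variable $Y$ is conditioned on $|Y|\leq R_j$, which lowers this expectation. For the second claim, let $Y'$ have density $\varphi_{D_j^2}$. The function $\tilde q_j$ is no smaller inside the ball of radius $R_j$ than outside it. Hence, for $0\leq z\leq R_j-\ell/2$,
\begin{equation}\label{eq:jump}
\frac{P(T_j,z)}{P(T_j-,z)}\geq\P\big(|(z,0,0)+Y'|\leq R_j\big)\geq\P(|Y'|\leq\ell/2)\geq1-C\e^{-c\rho^{0.06}}=1-o(\delta).
\end{equation}
Since $P(T_j,0)\leq P(T_j-,0)$, the claim follows.

$(iv)$ In case $-$, $P(h,0)=(2\pi\sigma^2h)^{-3/2}\P(\mathcal K^-)$. The jumps of $\log P(\cdot,0)$ are non-positive, and $P(T_{j_0},0)\leq1$. So Lemma~\ref{lem:walls} gives the claim.

In case $+$, the operator $\e^{s\nu J_j}$ is $\e^{s\nu}$ times convolution with a probability measure. So $P(h,0)$ is at most $\e^{C\cE_n}$ times the density at the origin of $W_h+Y_h$ on the event that $|W_{s_j}+Y_{s_j}|\leq R_j$ for all $j$, where $Y$ is a jump process independent of $W$. Condition on $Y$ and apply (G1), with the endpoint confined to a small ball. This shows that removing $Y$ can only increase the density. Therefore $P(h,0)\leq\e^{C\cE_n}(2\pi\sigma^2h)^{-3/2}\P(\mathcal K^+)$. By~\eqref{eq:jump}, the jumps of $\log P(\cdot,0)$ sum to at least $-C\cE_n$, and $P(T_{j_0},0)\geq1/C_0$. Lemma~\ref{lem:walls} again gives the claim.
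\end{proof}

Let $M:=Q$ in case $-$, and $M:=Q+\rho^{-10}J_jQ$ in case $+$. Put $z_0:=2|\theta|+2$. We call a function $F$ \emph{regular at} $(t,z)$ if
\begin{equation}\label{eq:reg}
\sup_{|z'-z|\leq|\theta|}|F^{(r)}(t,z')|\leq C\rho^{-0.85r}M(t,z)\quad(r=0,1,2,3),\qquad |F'(t,z)|\leq Cz\rho^{-1.7}M(t,z).
\end{equation}

\begin{lemma}\label{lem:reg}
The function $Q$ is regular for $z\geq z_0$ in case $+$, and for $z_0\leq z\leq b(t)$ in case $-$.
\end{lemma}

\begin{proof}
Let $y,y'\in\R^3$ with $|y-y'|\leq|\theta|$, and let $\zeta:=|y|/D$. For $r\leq3$,
\[
\|\nabla^r\varphi_\tau(y')\|\leq CD^{-r}(1+\zeta)^r\e^{C\zeta/D}\varphi_\tau(y).
\]
If $\zeta\leq5\rho^{0.1}$, this is at most $C\rho^{-0.85r}\varphi_\tau(y)$. Otherwise it is at most $C\rho^{-10-0.85r}\varphi_{\tau+D_j^2}(y)$, because $\varphi_\tau(y)\leq C\e^{-\zeta^2/5}\varphi_{\tau+D_j^2}(y)$. Now integrate against $q_{j,t}$. In case $-$ only the first alternative occurs, by~\eqref{eq:b} and since $q_j$ is supported in the ball of radius $R_j^-$. This proves the first bound in~\eqref{eq:reg}, for the full three-dimensional derivatives. The second follows because $Q'(z)/z$ is an eigenvalue of the Hessian of the radial function $Q$.
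\end{proof}

\subsection{Passing to the lattice}
Let $\gamma$ be a Lipschitz function with $|\gamma'|\leq CD^{-2}$, and define the moving coordinate
\[
z_k(t):=\theta(k-\lambda t)-\gamma(t).
\]
Suppose that $w_k(t)=\e^{-z_k(t)}\Phi(t,z_k(t))$ for a function $\Phi$. By~\eqref{eq:const}, $m\e^\theta=\lambda=1+\theta\lambda$. A direct computation then gives
\begin{equation}\label{eq:lin}
w_k'+w_k-mw_{k-1}=\e^{-z_k}\cL\Phi(t,z_k),
\end{equation}
where
\[
\cL\Phi:=\partial_t\Phi+\gamma'(\Phi-\Phi')-\cG\Phi,\qquad \cG\Phi(z):=\lambda\big(\Phi(z-\theta)-\Phi(z)+\theta\Phi'(z)\big).
\]
To leading order $\cG\Phi=\frac{\sigma^2}2\Phi''$, so $zQ$ is an approximate solution of $\cL\Phi=0$ when $\gamma'=\omega$. To make the error one-signed we replace the factor $z$ by
\[
g_\pm(z):=z\pm\sqrt{z_0z}.
\]
By Taylor's theorem,
\begin{equation}\label{eq:g}
\mp\cG g_\pm(z)\geq cz^{-3/2}\qquad\text{for }z\geq z_0 .
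\end{equation}

\begin{lemma}\label{lem:expand}
Let $g=g_\pm$, and let $F$ be regular at $(t,z)$, where $z\geq z_0$. Then, at $(t,z)$,
\[
\cL(gF)=g\,\cD F+(\gamma'-\omega)gF-F\,\cG g+o(1)\,(z^{-3/2}+\delta z)M .
\]
\end{lemma}

\begin{proof}
We have the exact identity
\[
\cG(gF)=F\,\cG g+g\,\cG F+\lambda\big(g(z-\theta)-g(z)\big)\big(F(z-\theta)-F(z)\big).
\]
Near $z$ we have $|g|\leq Cz$, $|g'|\leq C$ and $|g''|\leq Cz^{-3/2}$. By~\eqref{eq:reg}, the second term equals $\frac{\sigma^2}2gF''+O(z\rho^{-2.55}M)$, and the third equals $\sigma^2g'F'+O(\rho^{-1.7}M)$. Expressing $\partial_tF$ through $\cD F$ gives
\[
\cL(gF)=g\,\cD F+(\gamma'-\omega)gF-F\,\cG g+\sigma^2\Big(\frac gz-g'\Big)F'-\gamma'(gF)'+O\big((\rho^{-1.7}+z\rho^{-2.55})M\big).
\]
Here $|g/z-g'|\leq Cz^{-1/2}$ and $|\gamma'|\leq C\rho^{-1.9}$. So the last three terms are $O((z^{1/2}\rho^{-1.7}+z\rho^{-2.55})M)$. Finally, $z\rho^{-2.55}=o(\delta z)$ and
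\[
z^{1/2}\rho^{-1.7}=\rho^{-0.084}(z^{-3/2})^{1/5}(\delta z)^{4/5}\leq\rho^{-0.084}(z^{-3/2}+\delta z).\qedhere
\]
\end{proof}

\section{The position of the front}\label{sec:proof}

\subsection{Upper bound}
We work in case $+$, with $\gamma(t):=\int_{T_{j_0}}^t(\omega+3\delta)$. Lemma~\ref{lem:Q}$(iv)$ gives
\begin{equation}\label{eq:gammaplus}
\gamma(h)\leq\log(h^{-3/2}p_n)+C_0\cE_n .
\end{equation}

\smallskip\noindent\textbf{A supersolution.} Let $\Lambda(t):=\e^{-\nu_j(t-T_j)}$ between $T_j$ and the next grid time. For $z_k\geq z_0-|\theta|$ put
\[
w_k(t):=K\Lambda(t)\,\e^{-z_k}g_+(z_k)\,Q(t,z_k).
\]
Let $z_*:=z_0+|\theta|(\lambda+1)+1$. By Lemma~\ref{lem:Q}$(ii)$ we can fix $K$ so that $w_k\geq1$ when $z_0\leq z_k\leq z_*$. We also have $w_k\leq Cz_k\e^{-z_k}$.

By Lemmas~\ref{lem:Q}--\ref{lem:expand} and~\eqref{eq:g}, for $z\geq z_0$,
\[
\cL(g_+Q)\geq\nu_jg_+J_jQ+3\delta g_+Q+cz^{-3/2}Q-o(1)(z^{-3/2}+\delta z)M\geq2\delta g_+Q+\tfrac14\delta zM .
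\]
Since $\Lambda'\geq-2\delta\Lambda$, this gives $\cL(\Lambda g_+Q)\geq\frac14\delta\Lambda zM$. By~\eqref{eq:reg}, $g_+(z-\theta)Q(t,z-\theta)\leq CzM$. Also $1/A_{i(t)}\leq\e^{1-\rho}=o(\delta)$. So~\eqref{eq:lin} shows that, between grid times,
\begin{equation}\label{eq:super}
w_k'+w_k\geq m(1+2/A_{i(t)})\,w_{k-1}\qquad\text{when }z_k\geq z_0 .
\end{equation}
At a grid time $T_j$ with $j>j_0$, the factor $\Lambda$ jumps up by at least $\e^{0.9\nu_{j-1}}$. By Lemma~\ref{lem:Q}$(iii)$,
\begin{equation}\label{eq:superjump}
w_k(T_j)\geq w_k(T_j-)\qquad\text{when }z_0\leq z_k\leq a+\ell/2 .
\end{equation}

\smallskip\noindent\textbf{A random shift.} We define an adapted integer $\Sigma$ such that $\theta\Sigma$ is non-decreasing in time. By~\eqref{eq:clock}, at most $C_0$ steps occur up to time $T_{j_0}$. So we can start $\Sigma$ at that time with a deterministic value, $|\Sigma|\leq C_0$, such that $u_{k+\Sigma}=0$ whenever $z_k\geq z_0$. Immediately after the attachment step that ends at a later grid time $T_j$, we increase $\theta\Sigma$ by the least amount that makes $u_{k+\Sigma}=0$ for all $k$ with $z_k(T_j)>a(T_j)+\ell(T_j)/2$. At all other steps $\Sigma$ is unchanged.

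Let $\bar u_k(i):=\E[u_{k+\Sigma}(i)]$, with the current value of $\Sigma$. We claim that, from time $T_{j_0}$ on,
\begin{equation}\label{eq:compare}
\bar u_k(i)\leq w_k(h_i^+)\qquad\text{whenever }z_k(h_i^+)\geq z_0 .
\end{equation}
This holds initially. Freezing steps change neither side. Consider an attachment step $i$, and let $d:=1/A_i$. If $z_k(h_i^+)\leq z_*$, the claim is trivial. Otherwise $z_k$ and $z_{k-1}$ are at least $z_0$ throughout $[h_{i-1}^+,h_i^+]$. On this interval~\eqref{eq:super} holds for $k$, and it gives $w_{k-1}'\geq-w_{k-1}$. Therefore
\[
w_k(h_i^+-)\geq\e^{-d}w_k(h_{i-1}^+)+d\,\e^{-d}m(1+2d)\,w_{k-1}(h_{i-1}^+)\geq(1-d)\,\bar u_k(i-1)+dm\,\bar u_{k-1}(i-1).
\]
By~\eqref{eq:pi} and~\eqref{eq:drift}, the right-hand side bounds $\bar u_k(i)$ before any shift. If $h_i^+$ is a grid time, the shift can only decrease $\bar u_k$, and it makes $\bar u_k$ vanish for $z_k>a+\ell/2$. With~\eqref{eq:superjump}, this proves~\eqref{eq:compare}.

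The size of the shift at $T_j=h_i^+$ is the number of $k$ with $z_k>a+\ell/2$ and $u_{k+\Sigma}(i)>0$ before the shift. Since a non-zero value of $u$ is at least $1/A_i$, its mean is at most
\[
A_i\sum_{k:\,z_k>a+\ell/2}w_k(T_j-)\leq C(a+\ell)\,\e^{-\ell/2}\leq\delta(T_j),
\]
where we used Lemma~\ref{lem:profile}$(iii)$. So the final value of $\Sigma$ satisfies $\E|\Sigma|\leq C_0\cE_n$. By~\eqref{eq:compare}, for $z\geq z_0$,
\[
\P\big(\theta(X(V_n)-\Sigma-\lambda h)-\gamma(h)\geq z\big)\leq Cz\e^{-z}.
\]
Together with~\eqref{eq:gammaplus}, this proves the upper bound in~\eqref{eq:main}.

\subsection{Lower bound}
We work in case $-$, with $\gamma(t):=\int_{T_{j_0}}^t(\omega-\delta)$. Lemma~\ref{lem:Q}$(iv)$ gives
\begin{equation}\label{eq:gammaminus}
\gamma(h)\geq\log(h^{-3/2}p_n)-C\cE_n .
\end{equation}

\smallskip\noindent\textbf{A subsolution.} We cut $Q$ off at $b$ by setting
\[
\eta(t,z):=\e^{(z-b(t))/D(t)},\qquad F:=Q\,(1-\eta).
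\]
The function $F$ is regular for $z_0\leq z\leq b$. Indeed, $\eta^{(r)}=\eta/D^r$, which gives the first bound in~\eqref{eq:reg}. For the second we need $\eta/D\leq Cz\rho^{-1.7}$. This holds for $z\geq b/2\geq\rho/4$ because $\eta\leq1$, and for $z\leq b/2$ because then $\eta\leq\exp(-\rho^{0.05}/4)$.

Since $\cD Q=0$, we have
\[
\cD F=Q\eta\Big[\frac{b'}D+\frac{(z-b)D'}{D^2}+\frac{\sigma^2}{2D^2}+\frac{\sigma^2}{zD}+\frac{\sigma^2Q'}{DQ}\Big].
\]
Suppose that $b-\ell/2\leq z\leq b$. By~\eqref{eq:b}, the first four terms in the bracket are $O(D^{-2})=O(\rho^{-1.9})$. As $q_j$ is supported in the ball of radius $R_j^-\leq b(t)-\ell(t)+1$, we have $Q'/Q\leq-(z-R_j^-)/\tau\leq-c\ell/D^2$. So the bracket is at most $-c\rho^{-1.87}\leq-\delta$. If instead $z_0\leq z<b-\ell/2$, then the bracket is bounded above and $\eta\leq\exp(-\rho^{0.03}/2)=o(\delta)$. In both cases $\cD F\leq-\delta Q\eta+o(\delta)Q$.

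Lemma~\ref{lem:expand} and~\eqref{eq:g} now give, for $z_0\leq z\leq b$,
\[
\cL(g_-F)\leq-\big(\delta g_-+cz^{-3/2}(1-\eta)\big)Q+o(1)(z^{-3/2}+\delta z)Q .
\]
We have $g_-\geq0$ for $z\geq z_0$, and $g_-\geq z/2$ for $z\geq4z_0$. Moreover $1-\eta\geq1/2$ for $z\leq b/2$, and $z^{-3/2}\leq\delta z$ for $z\geq b/2$. Hence
\begin{equation}\label{eq:sub}
\cL(g_-F)\leq-c\,(z^{-3/2}+\delta z)\,Q\qquad\text{for }z_0\leq z\leq b .
\end{equation}

For a small constant $\kappa>0$, define
\[
w_k(t):=\kappa\,\e^{-z_k}g_-(z_k)F(t,z_k)\quad\text{if }z_0\leq z_k\leq b(t),\qquad w_k(t):=0\quad\text{otherwise.}
\]
Then $0\leq w_k\leq1$. The function $w_k$ is Lipschitz between grid times, and it can only jump down, by Lemma~\ref{lem:Q}$(iii)$. The product $g_-F$ is non-positive on $[z_0-|\theta|,z_0]$ and on $[b,b+|\theta|]$. So, wherever $w_k>0$, we get from~\eqref{eq:lin} and~\eqref{eq:sub}, with $z=z_k$,
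\[
w_k'+w_k\leq mw_{k-1}-c\kappa\,\e^{-z}(z^{-3/2}+\delta z)Q .
\]

We check that the last term absorbs the losses in~\eqref{eq:cutoff}. We have $f(u)\geq mu-m^2u^2$, and $w_{k-1}\leq C\kappa z\e^{-z}Q$ by~\eqref{eq:reg}.
\begin{itemize}
\item The term $m^2w_{k-1}^2\leq C\kappa^2z^2\e^{-2z}Q$ is absorbed if $\kappa$ is small enough. We fix such a $\kappa$, independently of $j_0$.
\item The term $C\rho^{-3}w_{k-1}$ is absorbed because $\rho^{-3}=o(\delta)$.
\item Since $z\leq b\leq a-\ell$, we have $\exp(C\sqrt\rho-a)\leq\e^{-z}\exp(C\sqrt\rho-\rho^{0.98})$. This is absorbed because $z^{-3/2}Q\geq\rho^{-2}\exp(-3\rho^{0.2})$, by~\eqref{eq:b} and Lemma~\ref{lem:Q}$(ii)$.
\end{itemize}
Thus, wherever $w_k>0$, the function $w$ satisfies~\eqref{eq:cutoff} with the inequality reversed.

\smallskip\noindent\textbf{Comparison.} We have $U_k(h_i^+)=1$ for $k\leq0$ when $X=L$, and for $k\geq i$ when $X=S$. So there is a deterministic $k_0$ with $|k_0|\leq C_0$ such that $U_{k+k_0}(T_{j_0})\geq w_k(T_{j_0})$ for all $k$.

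Assume that the event in Lemma~\ref{lem:cutoff} holds, and let $Z(t):=\max_k(w_k(t)-U_{k+k_0}(t))_+$. Only finitely many $k$ contribute. As $f$ is increasing and $m$-Lipschitz, $Z'\leq mZ$ almost everywhere, and $Z$ can only jump down. So $Z\equiv0$ by Gr\"onwall's inequality. At every time there is a $k$ with $z_k\in[4z_0,4z_0+|\theta|]$, and for it $w_k\geq c_1$, where $c_1\in(0,1)$ is a constant. By monotonicity of $U_k$ in $\theta k$,
\begin{equation}\label{eq:bulk}
U_{k+k_0}(t)\geq c_1\qquad\text{whenever }t\in[T_{j_0},h]\text{ and }z_k(t)\leq4z_0 .
\end{equation}

It remains to improve $c_1$ to a number close to $1$. Fix $\eps>0$, and take $j_0$ so large that the event in Lemma~\ref{lem:cutoff} has probability at least $1-\eps$. Since $m\geq2$, there is $N$ with $f^{\circ N}(c_1)\geq1-\eps$. Let $T$ be large, and choose $k$ with $|z_k(h)|\leq CNT$ and $z_k(t)\leq4z_0$ for all $t\in[h-NT,h]$. By~\eqref{eq:cutoff}, if $U_l\geq u$ on $[t,h]$, then $U_{l+1}\geq f(u)-\e^{-T}-\eps_h$ on $[t+T,h]$. Here $t\geq h-NT$, and $\eps_h\to0$ as $h\to\infty$. We apply this $N$ times, starting from~\eqref{eq:bulk}. For $T$ and then $h$ large, we obtain $U_{k+k_0+N}(h)\geq1-2\eps$. By~\eqref{eq:mean},
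\[
\P\big(\theta X(V_n)\geq\theta(k+k_0+N)\big)\geq1-3\eps .
\]
Here $\theta(k+k_0+N)\geq\theta\lambda h+\gamma(h)-C(\eps)$. Together with~\eqref{eq:gammaminus}, this proves the lower bound in~\eqref{eq:main}. \qed

\subsection{The depth of the whole graph}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $X=L$, and use the notation of the upper bound. Consider an attachment step $i$ after time $T_{j_0}$, and let $k$ be minimal with $z_{k-1}(h_{i-1}^+)\geq3\log n$. By~\eqref{eq:pi} and~\eqref{eq:compare}, the new vertex has $L\geq k+\Sigma$ with probability at most $m\bar u_{k-1}(i-1)\leq Cn^{-2}$. Both $\Sigma$ and $\theta\lambda t+\gamma(t)$ are non-decreasing in time, and the vertices added up to time $T_{j_0}$ have $L\leq C_0$. So, with probability at least $1-C/n$,
\[
\theta H_n\leq\theta\lambda h+\gamma(h)+\theta\Sigma+3\log n+C_0 .
\]
Now use~\eqref{eq:gammaplus}, the bound $\E|\Sigma|\leq C_0\cE_n$, and~\eqref{eq:main}. The last statement follows from Corollary~\ref{cor:lln} and from $\cE_n=o(h)$, which holds by Lemma~\ref{lem:profile}$(iii)$.
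\end{proof}

\section{Asymptotics of the excursion probability}\label{sec:cons}

We first complete the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of~\eqref{eq:err}]
Let $R\geq1$, and let $K$ be a large constant. Take a maximal family of times in $\{a\leq R\}$ at mutual distance at least $KR^2$, and discard the first and the last of them. Suppose that $N\geq1$ times remain. They cut $[0,h]$ into $N+1$ gaps, of lengths $d_0,\ldots,d_N\geq KR^2$. Keeping only the constraints at these times, and bounding each Gaussian density by its maximum, we get
\[
p_n\leq(2\pi\sigma^2h)^{3/2}\Big(\frac{4\pi R^3}3\Big)^N\prod_{l=0}^N(2\pi\sigma^2d_l)^{-3/2}\leq(N+1)^{3/2}\,2^{-N}.
\]
In the last step we used that the longest gap is at least $h/(N+1)$, and that $K$ is large. Hence $N\leq C(1+|\log p_n|)$.

Every $t$ with $\rho(t)<R$ lies within $(K+1)R^2$ of the family. So $\{\rho<R\}$ has measure at most $CR^2(1+|\log p_n|)$. Summing over dyadic $R\geq R_0$ gives
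\[
\int_{\{\rho\geq R_0\}}\rho^{-2.02}\dd t\leq CR_0^{-0.02}(1+|\log p_n|).
\]
By Lemma~\ref{lem:profile}$(iii)$, the measure of $\{\rho<R_0\}$ is bounded in terms of $R_0$. Now take $R_0$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lln}]
By~\eqref{eq:clock}, $h\to\infty$. For each $R$ there is $t_R$ such that $a\geq R$ after time $t_R$. By (G1) and (G3),
\[
p_n\geq\P(|W|\leq1\text{ on }[0,t_R])\,\P(|W|\leq R\text{ on }[0,h])\geq c(R)\,\e^{-Ch/R^2}.
\]
So $\log p_n=o(h)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $p_\infty:=\P(|W_t|\leq a(t)\text{ for all }t\geq0)$. By (G1), $p_n\geq p_\infty$. On a fixed time interval the bridge converges to $W$ in total variation as $h\to\infty$, so $\limsup p_n\leq p_\infty$. Thus $p_n\to p_\infty$.

If $p_\infty>0$, then Theorem~\ref{thm:main} gives tightness. If $p_\infty=0$, it shows that $\theta(X(V_n)-\lambda h)+\frac32\log h\to-\infty$ in probability. The event that $|W_t|\leq a(t)$ for all large $t$ has probability $0$ or $1$, so $p_\infty>0$ implies that it is almost sure. Conversely, if it is almost sure, then for some $T$ the constraints on $[T,\infty)$ hold with positive probability. So do those on $[0,T]$, and (G3) gives $p_\infty>0$.
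\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regimes}]
Let $\mathsf k(t,y)$ be the density of $W_t$ on the event that $|W_s|\leq a(s)$ for all $s\leq t$. Then $\mathsf k(h,0)=(2\pi\sigma^2h)^{-3/2}p_n$. By Theorem~\ref{thm:main}, it suffices to find $\log\mathsf k(h,0)$ up to a factor $1+o(1)$.

$(i)$ Let $r_1<r/\sigma<r_2$. For $l=1,2$, the function $t^{-\mu(r_l)}\psi_{r_l}(y/(\sigma\sqrt t))$ solves the heat equation of $W$ in $\{|y|<r_l\sigma\sqrt t\}$ and vanishes on its boundary. From some time $t_0$ on, $r_1\sigma\sqrt t<a(t)<r_2\sigma\sqrt t$, and we may take $t_0$ to be a continuity point of $a$. The function $\mathsf k(t_0,\cdot)$ is bounded, is bounded below on the smaller ball, and has compact support in the larger ball. The maximum principle gives $c\,h^{-\mu(r_1)}\leq\mathsf k(h,0)\leq C\,h^{-\mu(r_2)}$, with constants depending on $t_0$, $r_1$ and $r_2$. Now let $r_1,r_2\to r/\sigma$.

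$(ii)$ Put $\alpha:=\pi^2\sigma^2/2$. The probability that $W$ stays in the ball of radius $R$ for a time $T$ is at most $C\e^{-\alpha T/R^2}$ from every starting point. It is at least $c\,\e^{-\alpha T/R^2}$ from starting points in the ball of radius $R/2$. Fix $\eps>0$, and cut $[0,h]$ at the powers of $1+\eps$ into $O(\log h)$ intervals $I$. The Markov property gives
\[
\log\mathsf k(h,0)\leq-\alpha\sum_I\frac{|I|}{(\sup_Ia)^2}+O(\log h),
\]
where the last unit of time is used to bound the density. For a lower bound we replace $B$ by $W$, using (G1), and treat the intervals separately, using (G3). At the start of $I$, the motion lies in the ball of radius $\frac12\inf_Ia$ with probability at least $ch^{-3/2}$. So
\[
\log\mathsf k(h,0)\geq-\alpha\sum_I\frac{|I|}{(\inf_Ia)^2}-O((\log h)^2).
\]
The integral $\int_0^ha^{-2}$ is regularly varying with positive index, so it dominates both error terms. By the uniform convergence theorem for regularly varying functions, both sums are within a factor $1+O(\eps)+o(1)$ of this integral. Hence $\log\mathsf k(h,0)\sim-\alpha\int_0^ha^{-2}$. Finally, $\alpha/\theta=\pi^2(\lambda-1)/2$ by~\eqref{eq:const}.
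\end{proof}

\end{document}
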